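\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conv*}{Conventions}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
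\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\cox}{Cox}
\DeclareMathOperator{\clg}{Cl}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\centerline{\bf $\QQ$-GORENSTEIN VARIETIES OF COMPLEXITY ONE ARE COHEN-MACAULAY}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a normal variety of complexity one under a connected reductive group $G$ is Cohen-Macaulay as soon as its canonical divisor is $\QQ$-Cartier. Its singularities need not be rational or log canonical. It follows that the Cox ring and the equivariant Cox ring of a normal rational $G$-variety of complexity one are Gorenstein.

The proof gives results in arbitrary complexity. A $\QQ$-Gorenstein affine $G$-variety is Cohen-Macaulay if its algebra of invariants under a maximal unipotent subgroup is so. Given a $\QQ$-factorial projective variety $Q$, the $\QQ$-Gorenstein varieties having $Q$ as quotient by a Borel subgroup are all Cohen-Macaulay if and only if no Weil divisor on $Q$ has intermediate cohomology. Finally, the Cox ring of a $G$-variety is Gorenstein whenever the Cox ring of such a quotient is finitely generated and Cohen-Macaulay.
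\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group, $B$ a Borel subgroup and $U$ the unipotent radical of $B$. The \textit{complexity} of a normal $G$-variety $X$ is the codimension of a general $B$-orbit. In complexity zero, that is, for \textit{spherical varieties}, all singularities are rational (\cite{Popov}). So these varieties are Cohen-Macaulay, which for toric varieties is Hochster's theorem \cite{Hochster}. In complexity one the singularities can be much worse. The cone over any smooth projective curve has complexity one, and the cone over the product of $\PP^1$ with an elliptic curve is not even Cohen-Macaulay.

Outside the range of rational singularities, little is known about the Cohen-Macaulay property, even when $G$ is a torus. In that case Liendo and S\"uss characterized the $\QQ$-Gorenstein varieties and those with rational singularities (\cite{LS}). Their criteria for the Cohen-Macaulay property cover special situations, such as isolated singularities, in which it is equivalent to rationality. Laface, Liendo and Moraga characterized Du Bois singularities, taking the Cohen-Macaulay property as an assumption (\cite{LLM}). Our main result (\ref{Cor_Main}) is that this property follows from a condition on a single divisor class. To our knowledge it is new already for tori.

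\begin{thm*}
Let $X$ be a normal $G$-variety of complexity one. If $K_X$ is $\QQ$-Cartier, then $X$ is Cohen-Macaulay. In particular, $X$ is Gorenstein if and only if $K_X$ is Cartier.
\end{thm*}

\noindent Here $X$ need not be rational or complete. The statement fails in complexity two, even if one also assumes Serre's condition $S_p$ for a given $p$ (\ref{Ex_Two}).

Our motivation comes from \textit{Cox rings} (\cite{ADHL}). The canonical module of a finitely generated Cox ring is invertible (\cite{HK}, \cite{Braun}), but the ring can fail to be Cohen-Macaulay. For complete rational varieties of complexity one under a torus, Hausen and S\"uss showed that the Cox ring is a complete intersection of trinomials (\cite{HS}). Langlois and Terpereau extended their presentation to horospherical varieties (\cite{LT}). The case of a general reductive group was taken up by Vezier (\cite{Vezier}, \cite{VezierSL2}). He constructed the \textit{equivariant Cox ring} $\cox^G(X)$, and deduced from a theorem of Knop \cite{KnopHilbert} that it is finitely generated if $X$ is rational of complexity one. Extending work of Ponomareva \cite{Ponomareva}, he proved under a mild assumption that $\cox(X)^U$ is a trinomial complete intersection. For almost homogeneous $X$ he also showed that $\cox(X)$ is log terminal exactly when the exponents of these trinomials are Platonic. In that case $\cox(X)$ is Gorenstein. In the other cases the method does not decide the question: rational singularities pass from an algebra of $U$-invariants to the whole algebra, but the Cohen-Macaulay property does not (\ref{Ex_Needed}). We obtain (\ref{Thm_CoxOne}):

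\begin{thm*}
Let $X$ be a normal rational $G$-variety of complexity one with $\Oo(X)^*=k^*$. Then $\cox(X)$ and $\cox^G(X)$ are Gorenstein, and so is every finitely generated ring obtained from them by iteration of Cox rings.
\end{thm*}

Section \ref{Sec_U} is valid in any complexity. There we show that the missing transfer principle holds for $\QQ$-Gorenstein varieties (\ref{Thm_Transfer}).

\begin{thm*}
Let $X$ be a normal affine $G$-variety such that $K_X$ is $\QQ$-Cartier. If $\Oo(X)^U$ is Cohen-Macaulay, then so is $X$.
\end{thm*}

\noindent This does not suffice for the first theorem, because $\Oo(X)^U$ can fail to be Cohen-Macaulay when $X$ is Gorenstein of complexity one (\ref{Ex_SL3}). We prove more precisely that the lower local cohomology of $\Oo(X)^U$ does no harm if it lives in certain \textit{negligible} degrees, for which the corresponding line bundles on a flag variety are acyclic. We use Popov's horospherical contraction \cite{Popov} and a collapsing in the sense of Kempf \cite{Kempf}. The resulting computation is a relative of the formula of Goto and Watanabe for Segre products (\cite{GW}).

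In Section \ref{Sec_Quot} we check this criterion. Call a normal projective model $Q$ of the field $k(X)^B$ a \textit{Borel quotient} of $X$ if the map $X\dashrightarrow Q$ sends no prime divisor to a subset of codimension $\geq 2$. In complexity one, the smooth projective model is a Borel quotient. The first theorem is the case $c=1$ of the following one (\ref{Thm_Main}).

\begin{thm*}
Let $Q$ be a normal $\QQ$-factorial projective variety of dimension $c\geq 1$. The following are equivalent:
\begin{enumerate}
\item $H^i(Q,\Oo_Q(D))=0$ for all Weil divisors $D$ and all $0<i<c$.
\item For every connected reductive group $G$, every $\QQ$-Gorenstein $G$-variety with Borel quotient $Q$ is Cohen-Macaulay.
\end{enumerate}
\end{thm*}

\noindent The idea is to resolve a section ring of $Q$ over a polynomial ring, and to pull this resolution back to a toric algebra. The degrees of the syzygies lie between zero and the degree of a log canonical divisor of $Q$. The $\QQ$-Gorenstein condition places this interval among the \textit{conic} divisor classes of the toric algebra, up to negligible degrees. Conic classes are Cohen-Macaulay by results of Stanley \cite{Stanley} and of Bruns and Gubeladze \cite{BG}.

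Section \ref{Sec_Cox} contains the applications to Cox rings. Besides the second theorem, we show in any complexity that $\cox(X)$ is Gorenstein if some Borel quotient has a finitely generated Cohen-Macaulay Cox ring (\ref{Thm_CoxAny}). We end with examples.

\begin{conv*}
The base field $k$ is algebraically closed of characteristic zero. Varieties are irreducible and points are closed. We keep the notation $G,B,U$ and fix a maximal torus $T\subset B$. After replacing $G$ by a finite cover, every divisorial sheaf on a normal $G$-variety can be linearized (\cite[Section 2.2]{Vezier}); we do so when needed.

A variety $X$ is \textit{$\QQ$-Gorenstein} if it is normal and $K_X$ is $\QQ$-Cartier. No condition on depth is included. We write $\omega_X^{[m]}=\Oo_X(mK_X)$.

Local cohomology with respect to a finitely generated ideal is computed by the \v{C}ech complex on a finite set of generators. It depends only on the radical of the ideal, also over a non-noetherian ring. We write $H^i_y$ for local cohomology at a point $y$.
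\end{conv*}

\section{The Cohen-Macaulay property and $U$-invariants}\label{Sec_U}

\subsection{Reduction to the affine case}

We use the local structure theorem in the form \cite[1.2]{Knop}. Let $s$ be a $B$-eigensection of an ample $G$-linearized line bundle on a $G$-variety $X$, and let $P=P_u\rtimes L$, with $T\subset L$, be the stabilizer of the line $ks$. Then the open subset $X_s$ where $s\neq0$ is $P$-equivariantly isomorphic to $P_u\times Z$, for a closed $L$-stable subvariety $Z\subset X_s$.

\begin{lem}\label{Lem_Reduction}
Let $X$ be a $\QQ$-Gorenstein $G$-variety which is not Cohen-Macaulay. Then $X$ has an open subset $P_u\times Z$ as above, where $Z$ is a normal affine $L$-variety which is not Cohen-Macaulay and whose canonical class is torsion. If $X$ is affine, we can arrange that $\Oo(Z)^{U\cap L}$ is a localization of $\Oo(X)^U$.
\end{lem}
\begin{proof}
Choose a $G$-orbit $\Omega$ in the non-Cohen-Macaulay locus, and $m>0$ such that $\omega_X^{[m]}$ is invertible. If a $G$-module of sections does not vanish on $\Omega$, then by complete reducibility it contains a $B$-eigenvector which does not vanish identically on $\Omega$.

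Suppose that $X$ is affine. Take such eigensections $s_1$ of $\omega_X^{[m]}$ and $s_2$ of its inverse, and apply the local structure theorem to the function $s=s_1s_2$. Then $\Oo(Z)^{U\cap L}=\Oo(X)^U[s^{-1}]$.

In general, by \cite{Sumihiro} we may shrink $X$ around $\Omega$ and assume that it is a $G$-stable locally closed subvariety of some $\PP(V)$. Take a $B$-eigenform $s_1$ of positive degree which vanishes on $\overline{X}\setminus X$ but not on $\Omega$. For $j\gg0$, take a $B$-eigensection $s_2$ of $\omega_X^{[m]}(j)$ which does not vanish on $\Omega$, and use $s=s_1s_2$.

In both cases $X_s=P_u\times Z$ is affine, meets $\Omega$, and has torsion canonical class. Since $P_u$ is an affine space, $Z$ has the required properties.
\end{proof}

\subsection{The horospherical contraction}\label{Sec_Contraction}

\begin{nota}\label{Not_Affine}
Let $X=\spec A$ be a normal affine $G$-variety such that $\omega_X^{[m]}\simeq\Oo_X$, where $m>0$. The algebra $R:=A^U=\bigoplus_\lambda R_\lambda$ is a finitely generated normal domain, graded by dominant weights, with fraction field $k(X)^U$ (\cite[Appendix D]{Timashev}). Put $Y:=\spec R$ and $n:=\dim Y$, and let $\Lambda$ be the group generated by the weights of $R$.

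Let $I$ be the set of simple roots $\alpha$ such that $\alpha^\vee$ does not vanish on $\Lambda$, and write $\lambda_\alpha:=\langle\lambda,\alpha^\vee\rangle$. The \textit{$I$-degree} of a vector of weight $\lambda$ is $(\lambda_\alpha)_{\alpha\in I}\in\ZZ^I$. For $\alpha\in I$, let $Y_\alpha\subsetneq Y$ be the zero set of the prime ideal $\bigoplus_{\lambda_\alpha>0}R_\lambda$. Put $Y^\circ:=Y\setminus\bigcup_\alpha Y_\alpha$.
\end{nota}

Let $F$ be the quotient of $G$ by the parabolic subgroup which contains the opposite Borel subgroup and whose Levi factor has as simple roots those outside $I$. Every $\lambda\in\Lambda$ defines a $G$-linearized line bundle $\Ll_\lambda$ on $F$. For dominant $\lambda$, its space of sections is the simple module $V_\lambda$ of highest weight $\lambda$. We have $\pic(F)=\ZZ^I$, and the class of $\Ll_\lambda$ is the $I$-degree of $\lambda$. So we also write $\Ll_\nu$ for $\nu\in\ZZ^I$. Let
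\[
(a_\alpha)_{\alpha\in I}\in\ZZ^I_{>0}
\]
be the class of $\omega_F^{-1}$. Consider
\[
W:=\spec_F\bigoplus_\lambda R_\lambda\otimes\Ll_\lambda,\qquad A_0:=\Oo(W)=\bigoplus_\lambda R_\lambda\otimes V_\lambda,\qquad p:W\rightarrow X_0:=\spec A_0 .
\]
The variety $W$ is a locally trivial bundle over $F$ with fiber $Y$. Its structure group is the torus $\GG_m^I$, acting on $Y$ through the $I$-degree. Let $W^\circ$ be the subbundle with fiber $Y^\circ$. The grading by $\Lambda$ defines an action of $T$ on $W$ and on $X_0$ which commutes with $G$. This is the $T$-action meant below.

\begin{lem}\label{Lem_Collapsing}
The variety $X_0$ is normal, $p$ is proper, $Rp_*\Oo_W=\Oo_{X_0}$, and $p$ restricts to an open immersion on $W^\circ$.
\end{lem}
\begin{proof}
The bundles $\Ll_\lambda$ which occur are globally generated and have no higher cohomology, and the products $V_\lambda\otimes V_\mu\rightarrow V_{\lambda+\mu}$ are surjective. Hence $A_0$ is finitely generated, $W$ is closed in $F\times X_0$, and $Rp_*\Oo_W=\Oo_{X_0}$. As $W$ is normal, so is $X_0$. The set $W^\circ$ is covered by the non-vanishing loci of the functions $f\otimes s\in R_\lambda\otimes V_\lambda$ with $\Ll_\lambda$ ample. These loci are affine, so $p$ maps them isomorphically onto the corresponding principal open subsets of $X_0$.
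\end{proof}

\begin{prop}\label{Prop_Contraction}
If $X_0$ is Cohen-Macaulay, then so is $X$. Moreover, $\omega_{Y^\circ}^{[m]}$ has a generator $\sigma$ which is a $T$-eigenvector whose weight $\theta$ satisfies $\theta_\alpha=ma_\alpha$ for all $\alpha\in I$.
\end{prop}
\begin{proof}
By \cite{Popov}, $A$ has a $G$-stable increasing filtration $(A_{\leq j})_{j\geq0}$ with associated graded $G$-algebra $A_0$. The Rees algebra $\tilde A=\bigoplus_jA_{\leq j}t^j$ is finitely generated, with $\tilde A/(t)=A_0$ and $\tilde A[t^{-1}]=A[t^{\pm1}]$. It is non-negatively graded, so every non-empty closed $\GG_m$-stable subset of $\spec\tilde A$ meets $X_0$. Applying this to the non-Cohen-Macaulay locus gives the first assertion.

The element $t$ is prime. Therefore $\tilde A=\tilde A[t^{-1}]\cap\tilde A_{(t)}$ is normal and $\clg(\tilde A)=\clg(A[t^{\pm1}])$. So the canonical class of $\spec\tilde A$ is killed by $m$. This variety is smooth along the smooth locus of $X_0$, and adjunction shows that $\omega_{X_0}^{[m]}$ has a generator $\tilde\sigma$. It is a $G\times T$-eigenvector, since a unit on the product of $G\times T$ with $X_0$ is a product of units on the two factors. We restrict it to $W^\circ$, where
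\[
H^0(W^\circ,\omega_W^{[m]})=\bigoplus_{\theta\in\Lambda}H^0(Y^\circ,\omega_Y^{[m]})_\theta\otimes H^0(F,\Ll_\theta\otimes\omega_F^{m}).
\]
The restriction lies in one summand. The group $G$ acts only on the second factor of that summand, which is a simple module. As $\tilde\sigma$ is a $G$-eigenvector, this module has dimension one, and $\Ll_\theta\otimes\omega_F^m$ is trivial. Thus $\tilde\sigma=\sigma\otimes1$ with $\sigma$ as required.
\end{proof}

The form $\sigma$ can have zeroes or poles only along those $Y_\alpha$ which are divisors. Along them, orders of vanishing are determined by weights.

\begin{lem}\label{Lem_FixedDivisor}
Suppose that $E=Y_\alpha$ has codimension one in $Y$. There is an integer $e>0$ such that $\ord_E(f)=\lambda_\alpha/e$ for every rational $T$-eigenfunction $f$ of weight $\lambda$. Every weight $\mu$ of $H^0(Y,\omega_Y)$ satisfies $\mu_\alpha>0$.
\end{lem}
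\begin{proof}
Grade $R$ by $\lambda_\alpha\geq0$. The lowest degree defines a valuation of $k(Y)$ with center $E$, so it equals $e\cdot\ord_E$ for some $e>0$. Choose a homogeneous uniformizer $f_1$ along $E$, and elements $f_2,\dots,f_n\in R$ of degree zero which give a transcendence basis of $k(E)$. Then $df_1\wedge\dots\wedge df_n$ generates $\omega_Y$ at the generic point of $E$ and has degree $e$. So every non-zero homogeneous regular form has degree $\geq e$.
\end{proof}

\subsection{Negligible degrees}

\begin{defn}
An element $\nu\in\ZZ^I$ is \textit{negligible} if $-a_\alpha<\nu_\alpha<0$ for some $\alpha\in I$. A $\ZZ^I$-graded module is \textit{negligible} if its non-zero homogeneous elements all have negligible degree.
\end{defn}

When $G$ is a torus, $I$ is empty and only the zero module is negligible.

\begin{lem}\label{Lem_Negligible}
\begin{enumerate}
\item If $\nu$ is negligible, then $H^j(F,\Ll_\nu)=0$ for all $j$.
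\item Over a $\ZZ^I$-graded ring, negligible modules are stable under subquotients, extensions, direct sums, and local cohomology with respect to finitely generated homogeneous ideals.
\end{enumerate}
\end{lem}
\begin{proof}
1. Suppose that $-a_\alpha<\nu_\alpha<0$, and project $F$ to the flag variety attached to $I\setminus\{\alpha\}$. The fibers are flag varieties of Picard number one with canonical bundle $\Oo(-a_\alpha)$, and $\Ll_\nu$ restricts to $\Oo(\nu_\alpha)$. This bundle has no sections, and no higher cohomology by Kodaira vanishing.

2. It suffices to treat localization at a homogeneous element $f$, say of degree $\varphi$. Suppose that $x$ has degree $\nu$ and is not killed by any power of $f$. Then $\nu+j\varphi$ is negligible for all $j\geq0$. The negligible degrees are the lattice points of finitely many affine hyperplanes, so one of these hyperplanes contains $\nu+\ZZ\varphi$.
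\end{proof}

Let $y\in Y$ be a point whose $T$-orbit is closed. Since the gradings by $\lambda_\alpha$ are non-negative, $y$ lies in every $Y_\alpha$ and is fixed by $\GG_m^I$. So the modules $H^i_y(R)$ are $\ZZ^I$-graded.

\begin{lem}\label{Lem_Top}
If $H^n_y(R)_\nu\neq0$ and $\nu$ is not negligible, then $\nu_\alpha\leq-a_\alpha$ for all $\alpha\in I$.
\end{lem}
\begin{proof}
By local duality, $H^n_y(R)$ is the Matlis dual of $\omega_{Y,y}$. The duality is given by the residue pairing, which is invariant under automorphisms fixing $y$. Hence $\omega_Y$ has a non-zero eigensection $\eta$ whose weight $\mu$ has $I$-degree $-\nu$. Consider the rational function $f=\eta^m/\sigma$. It has weight $m\mu-\theta$ and is regular on $Y^\circ$.

Suppose that $Y_\alpha$ is a divisor. Then $\mu_\alpha>0$ by \ref{Lem_FixedDivisor}, and therefore $\mu_\alpha\geq a_\alpha$ because $\nu$ is not negligible. By the same lemma, $f$ has order $m(\mu_\alpha-a_\alpha)/e\geq0$ along $Y_\alpha$. As $Y$ is normal, we get $f\in R$. So the weight of $f$ is dominant, which means that $\mu_\alpha\geq a_\alpha$ for all $\alpha\in I$.
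\end{proof}

\subsection{Transfer of the Cohen-Macaulay property}

\begin{prop}\label{Prop_Criterion}
With Notation \ref{Not_Affine}, suppose that $H^i_y(R)$ is negligible for all $i<n$ and all $y\in Y$ with closed $T$-orbit. Then $X_0$ and $X$ are Cohen-Macaulay.
\end{prop}
\begin{proof}
By \ref{Prop_Contraction} it suffices to treat $X_0$. Its non-Cohen-Macaulay locus is closed and $T$-stable, so we need only consider a point $x\in X_0$ with closed $T$-orbit. Such a point is fixed by $\GG_m^I$. The algebras $A_0$ and $R$ have the same part of $I$-degree zero, so the fixed loci of $\GG_m^I$ in $X_0$ and in $Y$ are identified as $T$-varieties. Let $y\in Y$ correspond to $x$. As the bundles $\Ll_\lambda$ are globally generated, the set $p^{-1}(x)$ is the section $F\times\{y\}$ of $W$.

By \ref{Lem_Collapsing}, $H^*_x(A_0)$ is the cohomology of $\Oo_W$ with support in this section. Projecting to $F$ gives a spectral sequence
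\[
\bigoplus_{\nu\in\ZZ^I}H^i_y(R)_\nu\otimes H^j(F,\Ll_\nu)\Longrightarrow H^{i+j}_x(A_0).
\]
Consider a non-zero term. By \ref{Lem_Negligible}, $\nu$ is not negligible, so $i=n$ by assumption. Then $\Ll_\nu^{-1}$ is ample by \ref{Lem_Top}, so $j=\dim F$ by Kodaira vanishing. Thus $H^*_x(A_0)$ is concentrated in degree $n+\dim F=\dim X_0$.
\end{proof}

\begin{thm}\label{Thm_Transfer}
Let $X$ be a $\QQ$-Gorenstein affine $G$-variety. If $\Oo(X)^U$ is Cohen-Macaulay, then so is $X$.
\end{thm}
\begin{proof}
By \ref{Lem_Reduction}, we may assume that the canonical class is torsion. Then \ref{Prop_Criterion} applies.
\end{proof}

\section{$\QQ$-Gorenstein $G$-varieties with a given Borel quotient}\label{Sec_Quot}

\subsection{Generalities}

\begin{defn}
Let $X$ be a normal $G$-variety. A \textit{Borel quotient} of $X$ is a normal projective variety $Q$ with $k(Q)=k(X)^B$, such that under the rational map $X\dashrightarrow Q$ every prime divisor of $X$ dominates either $Q$ or a prime divisor $D\subset Q$. In the first case we call it \textit{horizontal}, and in the second we say that it \textit{lies over} $D$.
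\end{defn}

Let $Q$ be a Borel quotient of $X$, of dimension $c\geq1$. By the generic local structure theorem (\cite[\S2]{Knop}, compare \cite[Section 3.1]{Vezier}), $X$ has a $B$-stable open subset
\[
X'\simeq\mathbb{A}^j\times\TT\times Q',
\]
where $Q'\subset Q$ is smooth and open, $\TT$ is a quotient torus of $T$, and the fibers over $Q'$ are $B$-orbits. Let $\Lambda$ be the character group of $\TT$, and $\chi^\lambda$ the function on $X'$ of weight $\lambda\in\Lambda$ coming from $\TT$. The rational $B$-eigenfunctions on $X$ are the $g\chi^\lambda$ with $g\in k(Q)^*$.

\begin{nota}\label{Not_Adapted}
Let $D_1,\dots,D_r$ be the prime divisors of $Q$ outside $Q'$, and $\Ee$ the finite set of prime divisors of $X$ outside $X'$. After shrinking $Q'$, each $E\in\Ee$ is horizontal or lies over some $D_i$. This remains true when we add further prime divisors to the list of the $D_i$ and remove them from $Q'$. If $E$ lies over $D_i$, then $\ord_E$ restricts to $h_E\ord_{D_i}$ on $k(Q)$, for an integer $h_E>0$.

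Number the $D_i$ so that some element of $\Ee$ lies over $D_i$ exactly when $i\leq s$, and put $Q_0:=Q\setminus\bigcup_{i>s}D_i$. We identify $d\in\QQ^s$ with the $\QQ$-divisor $\sum d_iD_i$, and set
\[
N:=\bigoplus_{d\in\ZZ^s}H^0(Q_0,\Oo(d)).
\]
This is an algebra over $k[z]:=k[z_1,\dots,z_s]$, where $z_i$ acts as the canonical section of $\Oo(D_i)$.
\end{nota}

A function $g\chi^\lambda$ is regular on $X$ if and only if $g$ has no pole outside the $D_i$ and $\ord_E(g\chi^\lambda)\geq0$ for all $E\in\Ee$.

\begin{lem}\label{Lem_SameQuotient}
If $X$ is affine, then $Q$ is also a Borel quotient of the $T$-variety $Y=\spec\Oo(X)^U$.
\end{lem}
\begin{proof}
We have $k(Y)^T=k(X)^B$. The Krull domain $\Oo(Y)=\Oo(X)\cap k(Y)$ is defined by the restrictions to $k(Y)$ of the valuations of the prime divisors of $X$. By \cite[Theorem 12.3]{Matsumura}, the valuation of any prime divisor of $Y$ is proportional to one of these restrictions.
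\end{proof}

\subsection{Syzygies of a section ring}

Let $Q$ be a normal $\QQ$-factorial projective variety of dimension $c\geq1$ satisfying the condition
\begin{center}
$(\mathcal{V})$: \quad $H^i(Q,\Oo_Q(D))=0$ for all Weil divisors $D$ and all $0<i<c$.
\end{center}
Every smooth projective curve satisfies $(\mathcal V)$. So do weighted projective spaces, Grassmannians, and smooth complete intersections of dimension $\geq3$. Fix a very ample divisor $H$ and put $\deg D:=D\cdot H^{c-1}$.

\begin{lem}\label{Lem_Q}
Every divisorial sheaf on $Q$ is Cohen-Macaulay, and every $\QQ$-divisor of positive degree is ample. If $c\geq2$, then every $\QQ$-divisor of degree zero has a principal multiple.
\end{lem}
\begin{proof}
We may assume $c\geq2$. We have $H^i(Q,\Oo(D-jH))=0$ for $i<c$ and $j\gg0$, so $\Oo(D)$ is Cohen-Macaulay (\cite[5.72]{KM}). Let $\Sigma$ be a surface cut out by $c-2$ general members of $|H|$. The restriction sequences and $(\mathcal V)$ give $H^1(\Sigma,\Oo_\Sigma(D))=0$ for every Cartier divisor $D$ on $Q$. Hence $\chi(\Sigma,\Oo_\Sigma(jD))\geq0$ for all $j$, and $D^2\cdot H^{c-2}\geq0$. If $\deg D=0$, the Hodge index theorem shows that $D$ is numerically trivial. Since $H^1(Q,\Oo_Q)=0$, its class is then torsion (see \cite[9.6.3]{Kleiman} for these two steps). As $Q$ is $\QQ$-factorial, the remaining assertions follow.
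\end{proof}

\begin{prop}\label{Prop_Syzygies}
Let $D_1,\dots,D_r$ be prime divisors on $Q$ with empty intersection, and put $\delta:=\deg(K_Q+\sum D_i)$. Then $N=\bigoplus_{d\in\ZZ^r}H^0(Q,\Oo(d))$ has a $\ZZ^r$-graded free resolution over $k[z_1,\dots,z_r]$ of length at most $r-c-1$, whose terms are possibly infinite direct sums of modules $k[z](-d)$ with
\[
0\leq\deg d\leq\delta.
\]
\end{prop}
\begin{proof}
We have $\deg D_i>0$, and $N_d=0$ when $\deg d<0$. So the graded Nakayama lemma applies, and $N$ has a minimal free resolution with terms $\tor_j^{k[z]}(k,N)\otimes k[z]$. These Tor groups vanish in the degrees $d$ with $\deg d<0$.

The open subsets $Q\setminus D_i$ are affine by \ref{Lem_Q}, and they cover $Q$. Comparing \v{C}ech complexes, we find $H^0_{(z)}(N)=H^1_{(z)}(N)=0$ and $H^{i+1}_{(z)}(N)_d=H^i(Q,\Oo(d))$ for $i\geq1$. By $(\mathcal V)$, the only non-zero local cohomology module is $N':=H^{c+1}_{(z)}(N)$. By Serre duality, $N'_d=0$ when $\deg d>\deg K_Q$.

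The Koszul complex on $z_1,\dots,z_r$ becomes exact after inverting any $z_i$. So its tensor products with $N$ and with the \v{C}ech complex of $N$ are quasi-isomorphic, which gives
\[
\tor_j^{k[z]}(k,N)\simeq\tor^{k[z]}_{j+c+1}(k,N').
\]
Computing the right-hand side with the Koszul complex, we see that it vanishes if $j+c+1>r$, and that it vanishes in the degrees $d$ with $\deg d>\deg K_Q+\sum\deg D_i$.
\end{proof}

\subsection{Local cohomology of the algebra $\Oo(X)^U$}

In this subsection $X$ is as in Notation \ref{Not_Affine}, and has a $\QQ$-factorial Borel quotient $Q$ of dimension $c\geq 1$ satisfying $(\mathcal V)$. By \ref{Lem_SameQuotient}, we can apply Notation \ref{Not_Adapted} to the $T$-variety $Y$. Thus $\Ee$ is now a set of divisors of $Y$. The two meanings of $\Lambda$ agree, and this lattice has rank $n-c$. Choose a rational volume form $\zeta$ on $Q$ and put $K_Q:=\divi\zeta$. We enlarge the family of the $D_i$ so that it contains the components of $K_Q$, has empty intersection, and satisfies
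\[
\delta:=\deg\Big(K_Q+\sum_{i=1}^r D_i\Big)>0.
\]

Put $M:=\ZZ^s\oplus\Lambda$. Each $E\in\Ee$ defines an integral linear form $v_E$ on $M$ by
\[
v_E(d,\lambda):=\begin{cases}\ord_E\chi^\lambda+h_Ed_i&\text{if $E$ lies over $D_i$,}\\ \ord_E\chi^\lambda&\text{if $E$ is horizontal.}\end{cases}
\]
Let $\Lambda^+\subset\Lambda_\QQ$ be the cone on which the forms $v_E$ with $E$ horizontal are non-negative. For $\lambda\in\Lambda^+$ put
\[
\Dd(\lambda):=\sum_{i\leq s}\ \min_{E\text{ over }D_i}\frac{v_E(0,\lambda)}{h_E}\ D_i .
\]
As in the theory of Altmann and Hausen \cite{AH}, the regularity criterion after \ref{Not_Adapted} reads
\[
R=\bigoplus_{\lambda\in\Lambda\cap\Lambda^+}H^0(Q_0,\Oo(\lfloor\Dd(\lambda)\rfloor))\,\chi^\lambda .
\]
Consider the rational polyhedral cone
\[
C:=\{u\in M_\QQ \mid v_E(u)\geq0\text{ for all }E\in\Ee\}=\{(d,\lambda)\mid\lambda\in\Lambda^+,\ d+\Dd(\lambda)\geq0\},
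\]
and the toric algebra $S:=k[C\cap M]$ with monomial basis $(x^u)$. It is an algebra over $k[z]$ through $z_i\mapsto x^{(D_i,0)}$. As such it is free, with basis the monomials of exponent $(-\lfloor\Dd(\lambda)\rfloor,\lambda)$ for $\lambda\in\Lambda\cap\Lambda^+$. Therefore
\begin{equation}\label{Eq_Tensor}
\tilde R:=N\otimes_{k[z]}S=\bigoplus_{d\in\ZZ^s,\ \lambda\in\Lambda\cap\Lambda^+}H^0(Q_0,\Oo(d+\lfloor\Dd(\lambda)\rfloor)).
\end{equation}
The part of $\tilde R$ where $d=0$ is $R$, and the image of $x^u$ is the constant function $1$ in degree $u$. The $I$-degree of $(d,\lambda)$ is by definition that of $\lambda$.

\begin{prop}\label{Prop_AffineBase}
If $s<r$, then $R$ is Cohen-Macaulay.
\end{prop}
\begin{proof}
In this case $Q_0=\spec R^T$ is affine, and the assertion is local on $Q_0$. So we may assume that $eD_1,\dots,eD_s$ are principal on $Q_0$, for some $e>0$. The part of $N$ where $d\in e\ZZ^s$ is then a Laurent polynomial ring over $\Oo(Q_0)$, and $N$ is a finite Cohen-Macaulay module over it by \ref{Lem_Q}. Hence $N$ is a Cohen-Macaulay ring. The algebra $S$ is Cohen-Macaulay by \cite{Hochster}, so the flat morphism $k[z]\rightarrow S$ has Cohen-Macaulay fibers. The same holds for its base change $N\rightarrow\tilde R$, and thus $\tilde R$ is Cohen-Macaulay. The domain $\tilde R$ is finite over its part where $d\in e\ZZ^s$, which is a direct summand and hence Cohen-Macaulay. That part is a Laurent polynomial ring over $R$.
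\end{proof}

From now on we suppose $s=r$. Then $Q_0=Q$ and $R^T=k$. Let $\Lambda_0\subset\Lambda$ be the group of weights of homogeneous units of $R$, and $l$ its rank. The unique closed $T$-orbit of $Y$ is defined by the ideal
\[
\mm:=\bigoplus_{\lambda\notin\Lambda_0}R_\lambda .
\]
Put $\deg(d,\lambda):=\deg d$. A superscript $[q]$ denotes the part of degree $q$ of a subset of $M_\QQ$ or of an $M$-graded module. Let $C_{\rm lin}$ be the largest linear subspace of $C^{[0]}$, and let $\nn\subset S^{[0]}$ be the ideal spanned by the $x^u$ with $u\notin C_{\rm lin}$.

\begin{lem}\label{Lem_Ideals}
There is a point of $C^{[0]}$ at which all the $v_E$ are positive. The ideal $\nn$ has height $(n-l)+(r-c-1)$, and $\nn\tilde R^{[0]}$ is contained in the radical of $\mm\tilde R^{[0]}$.
\end{lem}
\begin{proof}
Since $c\geq1$, some $R_\lambda$ has dimension $\geq2$. Multiplying by homogeneous functions which vanish on the horizontal divisors in $\Ee$, we get a weight $\lambda_0$ such that $\dim R_{\lambda_0}\geq2$ and $v_E(0,\lambda_0)>0$ for all horizontal $E$. Then $\deg\Dd(\lambda_0)>0$. So there is a $d\in\QQ^r$ of degree zero such that all coefficients of $d+\Dd(\lambda_0)$ are positive. The point $(d,\lambda_0)$ proves the first assertion. In particular $\dim C^{[0]}=r-1+n-c$.

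Let $u=(d,\lambda)\in C^{[0]}$. Then $\deg\Dd(\lambda)\geq0$. We claim that
\begin{equation}\label{Eq_Torsion}
\text{if }c\geq2\text{ or }\deg\Dd(\lambda)=0,\text{ then }d\text{ has a principal multiple.}
\end{equation}
For $c\geq2$ this is \ref{Lem_Q}. If $\deg\Dd(\lambda)=0$, then $d=-\Dd(\lambda)$. For rational $\varepsilon>0$, the divisor $\Dd(\lambda+\varepsilon\lambda_0)\geq\Dd(\lambda)+\varepsilon\Dd(\lambda_0)$ has positive degree, so $\lambda+\varepsilon\lambda_0$ lies in the cone spanned by the weights of $R$. This cone is closed because $R$ is finitely generated, so it contains $\lambda$. Thus an integral multiple of $\Dd(\lambda)$ has a non-zero section. Having degree zero, it is principal. This proves \eqref{Eq_Torsion}.

If $u\in C_{\rm lin}$, then all $v_E(u)$ vanish and $d=-\Dd(\lambda)$. After replacing $u$ by a multiple, we have $d=\divi g$ by \eqref{Eq_Torsion}, and $g\chi^\lambda$ is a unit of $R$. Conversely, suppose that $g\chi^\lambda$ is a unit. Then $(\divi g,\lambda)\in C_{\rm lin}$. For any $(d,\lambda)\in C^{[0]}$, the divisor $d-\divi g$ is then effective of degree zero, hence zero. We conclude that $\dim C_{\rm lin}=l$, and that a point $(d,\lambda)\in C^{[0]}$ lies in $C_{\rm lin}$ if and only if $\lambda\in\Lambda_0\otimes\QQ$. The height of $\nn$ is $\dim C^{[0]}-\dim C_{\rm lin}$, as stated.

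Finally let $x^u\in\nn$, with $u=(d,\lambda)$. We may replace $u$ by a positive multiple, and we have $R_\lambda\subset\mm$. If $d=\divi g$, then $x^u$ is the product of $g\in\tilde R_{(0,\lambda)}=R_\lambda$ and $g^{-1}\in\tilde R_{(d,0)}$, so it lies in $\mm\tilde R^{[0]}$. By \eqref{Eq_Torsion}, there remains the case where $Q$ is a curve and $\deg\Dd(\lambda)>0$. We may assume that $\Dd(\lambda)$ is integral and has two sections without common zero. They give exact sequences
\[
0\rightarrow\Oo(jd+(j-2)\Dd(\lambda))\rightarrow\Oo(jd+(j-1)\Dd(\lambda))^{\oplus2}\rightarrow\Oo(jd+j\Dd(\lambda))\rightarrow0 .
\]
For $j\gg0$ the first sheaf has no $H^1$, and so $x^{ju}\in R_\lambda\tilde R^{[0]}$.
\end{proof}

The next lemma translates the assumption on the canonical class of $X$ into a property of the cone $C$.

\begin{lem}\label{Lem_CanonicalPoint}
There is a point $u_0\in M_\QQ$ of degree $\delta$ such that all $v_E(u_0)$ are positive, and such that every $u\in M$ satisfying $-v_E(u_0)<v_E(u)<0$ for some $E\in\Ee$ has negligible $I$-degree.
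\end{lem}
\begin{proof}
Let $\eta_0$ be the wedge product of $\zeta$ with an invariant volume form on $\TT$. By the formula for the canonical divisor of a $T$-variety (\cite{PS}, see also \cite[Section 4]{LS}), the order of $\eta_0$ along $E\in\Ee$ is $-1$ if $E$ is horizontal, and $h_E(\ord_{D_i}\zeta+1)-1$ if $E$ lies over $D_i$.

Write the form $\sigma$ of \ref{Prop_Contraction} as $g\chi^\theta\eta_0^m$, with $g\in k(Q)^*$. The $Y_\alpha$ of codimension one are $T$-stable, and horizontal by \ref{Lem_FixedDivisor}, so they belong to $\Ee$. Hence $\divi g$ is supported on the $D_i$. The point
\[
u_0:=\Big(K_Q+\sum_iD_i+\frac1m\divi g,\ \frac{\theta}{m}\Big)
\]
has degree $\delta$ and satisfies $v_E(u_0)=1+\frac1m\ord_E\sigma$ for all $E\in\Ee$.

If $E$ meets $Y^\circ$, then $v_E(u_0)=1$, and no $u\in M$ satisfies $-1<v_E(u)<0$. Otherwise $E=Y_\alpha$ for some $\alpha$. By \ref{Lem_FixedDivisor} we then have $v_E(d,\lambda)=\lambda_\alpha/e$, and in particular $v_E(u_0)=a_\alpha/e$. So the inequalities of the statement become $-a_\alpha<\lambda_\alpha<0$.
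\end{proof}

\begin{lem}\label{Lem_Conic}
Let $d\in\ZZ^r$, and suppose that $q:=\deg d$ satisfies $0\leq q\leq\delta$. Then $H^i_\nn(S^{[-q]})$ is negligible for all $i<\operatorname{ht}\nn$.
\end{lem}
\begin{proof}
Put $\tau:=q/\delta\in[0,1]$. Let $J\subset k[M]$ be the $S^{[0]}$-module spanned by the $x^u$ with $u\in M^{[-q]}$ such that, for all $E\in\Ee$,
\[
v_E(u+\tau u_0)\geq0\quad\text{if }\tau<1,\qquad\qquad v_E(u+\tau u_0)>0\quad\text{if }\tau=1 .
\]
The set $M^{[-q]}+\tau u_0$ consists of points of degree zero. It is a coset of $M^{[0]}$ in some lattice $M'$ which contains $M^{[0]}$ with finite index. If $\tau<1$, translation by $\tau u_0$ identifies $J$ with a direct summand of the $S^{[0]}$-module $k[C^{[0]}\cap M']$. If $\tau=1$, it identifies $J$ with a direct summand of the ideal spanned by the interior points of $C^{[0]}$, by the first assertion of \ref{Lem_Ideals}. The ring $k[C^{[0]}\cap M']$ is Cohen-Macaulay by Hochster's theorem, and this ideal is its canonical module by the theorem of Danilov and Stanley (\cite[6.3.5]{BH}). Both are finite over $S^{[0]}$. So in both cases $H^i_\nn(J)=0$ for $i<\operatorname{ht}\nn$.

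Since the $v_E(u_0)$ are positive, $J$ contains $S^{[-q]}$. A monomial $x^u$ of $J$ outside $S^{[-q]}$ satisfies $-v_E(u_0)<v_E(u)<0$ for some $E$. Hence $J/S^{[-q]}$ is negligible by \ref{Lem_CanonicalPoint}. We conclude with \ref{Lem_Negligible} and the long exact sequence of local cohomology.
\end{proof}

\begin{prop}\label{Prop_ProjectiveBase}
If $s=r$, then $H^i_y(R)$ is negligible for all $i<n$ and all $y$ in the closed $T$-orbit of $Y$.
\end{prop}
\begin{proof}
Tensor the resolution of \ref{Prop_Syzygies} with the free $k[z]$-module $S$, and take the part of degree zero. By \eqref{Eq_Tensor}, we obtain a resolution of the $S^{[0]}$-module $\tilde R^{[0]}$, of length at most $r-c-1$, by direct sums of modules $S^{[-q]}$ as in \ref{Lem_Conic}. Its maps preserve the $I$-degree. By \ref{Lem_Conic} and \ref{Lem_Ideals}, the module $H^i_\nn(\tilde R^{[0]})$ is therefore negligible for
\[
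i<\operatorname{ht}\nn-(r-c-1)=n-l .
\]
By the last assertion of \ref{Lem_Ideals}, there is a spectral sequence $H^j_\mm(H^i_\nn(\tilde R^{[0]}))\Rightarrow H^{i+j}_\mm(\tilde R^{[0]})$. So $H^i_\mm(\tilde R^{[0]})$ is negligible for $i<n-l$, by \ref{Lem_Negligible}. The same then holds for $H^i_\mm(R)$, because $R$ is a direct summand of the $R$-module $\tilde R^{[0]}$.

Choose homogeneous units $w_1,\dots,w_l$ of $R$ whose weights form a basis of $\Lambda_0$, and such that $w_j(y)=1$. Their $I$-degree is zero. The ideal of $y$ is generated by $\mm$ and the $w_j-1$. Each $H^i_\mm(R)$ is $\Lambda$-graded, hence free over $k[w_1^{\pm1},\dots,w_l^{\pm1}]$. It follows that
\[
H^i_y(R)=H^l_{(w_1-1,\dots,w_l-1)}\big(H^{i-l}_\mm(R)\big),
\]
which is negligible for $i<n$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{Thm_Main}
Let $Q$ be a normal $\QQ$-factorial projective variety of dimension $c\geq1$. If $Q$ satisfies $(\mathcal V)$, then every $\QQ$-Gorenstein $G$-variety with Borel quotient $Q$ is Cohen-Macaulay. Otherwise, $Q$ is a Borel quotient of a $\QQ$-Gorenstein affine $\GG_m$-variety which is not Cohen-Macaulay.
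\end{thm}
\begin{proof}
Suppose that $(\mathcal V)$ holds and that $X$ is a counterexample. Take $Z$ as in \ref{Lem_Reduction}. We have $k(Z)^{B\cap L}=k(X)^B$, and each prime divisor $E\subset Z$ gives a prime divisor $P_u\times E$ of an open subset of $X$. So $Q$ is a Borel quotient of the $L$-variety $Z$, and we may assume that $X$ is as in Notation \ref{Not_Affine}. By \ref{Prop_AffineBase} and \ref{Prop_ProjectiveBase}, the hypothesis of \ref{Prop_Criterion} holds. Thus $X$ is Cohen-Macaulay, a contradiction.

Suppose now that $H^i(Q,\Oo(D))\neq0$ for a Weil divisor $D$ and some $0<i<c$. Let $H$ be a sufficiently ample divisor. By Bertini's theorem, there are reduced divisors $\Delta_1\sim H$ and $\Delta_2\sim8D-4K_Q+2H$ without common component. Put
\[
\Delta:=D+\tfrac12\Delta_1+\tfrac14\Delta_2\ \sim_\QQ\ 3D-K_Q+H .
\]
This $\QQ$-divisor is ample, $\lfloor\Delta\rfloor=D$, and
\[
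K_Q+\tfrac12\Delta_1+\tfrac34\Delta_2\ \sim_\QQ\ 2\Delta .
\]
Let $X:=\spec\bigoplus_{j\geq0}H^0(Q,\Oo(\lfloor j\Delta\rfloor))$. We use the basic properties of this construction of Demazure (\cite{Watanabe}). The $\GG_m$-variety $X$ is normal of dimension $c+1$, with Borel quotient $Q$. The pullback of $\Delta$ is principal, and $K_X$ is the pullback of $K_Q+\frac12\Delta_1+\frac34\Delta_2$. So $X$ is $\QQ$-Gorenstein. Its $(i+1)$-th local cohomology module at the vertex is $\bigoplus_{j\in\ZZ} H^i(Q,\Oo(\lfloor j\Delta\rfloor))$, which is non-zero in degree one. So $X$ is not Cohen-Macaulay.
\end{proof}

\begin{cor}\label{Cor_Main}
Every $\QQ$-Gorenstein $G$-variety $X$ of complexity one is Cohen-Macaulay. So is the sheaf $\Oo_X(D)$ for every $\QQ$-Cartier Weil divisor $D$.
\end{cor}
\begin{proof}
The smooth projective curve with function field $k(X)^B$ is a Borel quotient satisfying $(\mathcal V)$. This gives the first assertion. For the second, linearize $\Oo_X(D)$ and consider $\spec_X\bigoplus_{j\in\ZZ}\Oo_X(jD)$. This normal $G\times\GG_m$-variety is a $\GG_m$-torsor over $X$ outside a subset of codimension $\geq2$. Hence it is $\QQ$-Gorenstein of complexity one, and thus Cohen-Macaulay. Locally on $X$ it is finite over $X\times\GG_m$, and the pullback of $\Oo_X(D)$ to $X\times\GG_m$ is a direct summand of its structure sheaf.
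\end{proof}

In particular, the criteria of \cite{LLM} for rational and Du Bois singularities apply to $\QQ$-Gorenstein $T$-varieties of complexity one without the Cohen-Macaulay assumption. We also get a vanishing theorem which needs no bound on discrepancies.

\begin{cor}
Let $X$ be a projective $\QQ$-Gorenstein $G$-variety of complexity one such that $K_X$ or $-K_X$ is ample. Then $H^i(X,\Oo_X(jK_X))=0$ for all $j\in\ZZ$ and $0<i<\dim X$.
\end{cor}
\begin{proof}
The spectrum of the canonical, respectively anticanonical, ring is a normal $G\times\GG_m$-variety of complexity one with trivial canonical class. By \ref{Cor_Main} its local cohomology at the vertex vanishes in degrees $\leq\dim X$, which gives the statement.
\end{proof}

\section{Gorenstein Cox rings}\label{Sec_Cox}

\subsection{Complexity one}

Let $X$ be a normal rational $G$-variety of complexity one. By \cite[Sections 2.3 and 3.1]{Vezier}, the ring $\cox^G(X)$ is defined and finitely generated if $\Oo(X)^{*G}=k^*$, and the same holds for $\cox(X)$ if $\Oo(X)^*=k^*$. \textit{Iteration of Cox rings} (\cite{ABHW}, \cite[Section 3.5]{Vezier}) consists in applying these constructions again to the spectrum, for as long as this is possible.

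\begin{thm}\label{Thm_CoxOne}
Let $X$ be a normal rational $G$-variety of complexity one. If $\Oo(X)^{*G}=k^*$, then $\cox^G(X)$ is Gorenstein. If $\Oo(X)^*=k^*$, then $\cox(X)$ is Gorenstein. Every finitely generated ring in the iteration of ordinary or equivariant Cox rings of $X$ is Gorenstein.
\end{thm}
\begin{proof}
Let $\tilde X$ be the spectrum of one of the two rings, and $\Gamma$ the diagonalizable group defined by its grading. The variety $\tilde X$ is normal. Outside a subset of codimension $\geq2$, it is a $\Gamma$-torsor over the smooth locus of $X$. This torsor is $G$-equivariant: see \cite[Sections 2.5 to 2.7]{Vezier} for the equivariant ring, and \cite[4.2.3.2]{ADHL} for the ordinary ring after passing to a finite cover of $G$. So $\tilde X$ has complexity one under $G\times\Gamma^\circ$.

The canonical sheaf of the torsor is the pullback of $\omega_X$. It is trivial, because the class of $\omega_X$ belongs to the grading group. By \ref{Cor_Main}, $\tilde X$ is Cohen-Macaulay, hence Gorenstein. The same argument applies at each step of the iteration.
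\end{proof}

The variety $\tilde X$ need not be rational (\cite[Section 3.5]{Vezier}), so this proof uses \ref{Cor_Main} for quotient curves of arbitrary genus.

\subsection{Arbitrary complexity}

\begin{thm}\label{Thm_CoxAny}
Let $X$ be a normal $G$-variety with $\Oo(X)^*=k^*$, and let $Q$ be a Borel quotient of $X$ of positive dimension. Suppose that $\clg(Q)$ is finitely generated, and that $\cox(Q)$ is finitely generated and Cohen-Macaulay. Then $\cox(X)$ is finitely generated and Gorenstein.
\end{thm}
\begin{proof}
We start with a general remark. Suppose that divisors $E_1,\dots,E_j$ generate the class group of a normal variety $V$ with only constant units. They define an embedding into $\GG_m^j$ of the diagonalizable group $\Gamma$ with character group $\clg(V)$, and
\[
\spec\bigoplus_{e\in\ZZ^j}H^0\Big(V,\Oo\Big(\sum_i e_iE_i\Big)\Big)\simeq\spec\cox(V)\times^\Gamma\GG_m^j .
\]
So this section ring is finitely generated, Cohen-Macaulay or Gorenstein if and only if $\cox(V)$ is. If it is finitely generated, then its spectrum is normal, and is a torsor under $\GG_m^j$ over the smooth locus of $V$ outside a subset of codimension $\geq2$. Its canonical class is then trivial, as in the proof of \ref{Thm_CoxOne}.

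Now use Notation \ref{Not_Adapted} for $X$, with the $D_i$ generating $\clg(Q)$. Then $\clg(X')=0$, so $\Ee$ generates $\clg(X)$. The ring $\bigoplus_{d\in\ZZ^r}H^0(Q,\Oo(\sum d_iD_i))$ is finitely generated and Cohen-Macaulay. Inverting the canonical sections of $D_{s+1},\dots,D_r$ gives a Laurent polynomial ring over $N$. Hence $N$ is finitely generated and Cohen-Macaulay.

Linearize the sheaves $\Oo_X(E)$ for $E\in\Ee$, and consider the $G$-algebra
\[
\Aa:=\bigoplus_{e\in\ZZ^\Ee}H^0\Big(X,\Oo\Big(\sum_E e_EE\Big)\Big).
\]
We compute its $U$-invariants by the method of \cite{HS}, \cite{Ponomareva} and \cite[Section 3.2]{Vezier}. The canonical sections of the $\Oo_X(E)$ are $B$-eigenvectors. So $\Aa^U$ is spanned in degree $e$ by the functions $g\chi^\lambda$ such that $g$ has no pole outside the $D_i$ and
\[
\ord_E(g)+e'_E\geq0\quad\text{for all }E\in\Ee,\qquad\text{where } e'_E:=e_E+\ord_E\chi^\lambda .
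\]
These conditions say that $e'_E\geq0$ for horizontal $E$, and that $g\in N_d$, where $d_i$ is the minimum of $\lfloor e'_E/h_E\rfloor$ for $E$ over $D_i$. Map $k[z]$ to the polynomial ring $k[t_E\mid E\in\Ee]$ by $z_i\mapsto\prod_{E\text{ over }D_i}t_E^{h_E}$. The latter ring is free over $k[z]$, with basis the monomials not divisible by the image of any $z_i$. The description above thus gives
\[
\Aa^U\simeq k[\Lambda]\otimes_k\big(N\otimes_{k[z]}k[t_E\mid E\in\Ee]\big).
\]
This algebra is finitely generated, and flat over $N$ with complete intersection fibers. So it is Cohen-Macaulay. By \cite[Theorem D.5]{Timashev}, $\Aa$ is finitely generated. Its canonical class is trivial, so it is Gorenstein by \ref{Thm_Transfer}. Hence so is $\cox(X)$.
\end{proof}

By \cite{GOST}, the theorem applies for instance when $Q$ is $\QQ$-factorial of Fano type. The multiplicities $h_E$ play no role here, whereas in complexity one they decide log terminality (\cite[Section 3.4]{Vezier}).

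\subsection{Examples}

\begin{ex}\label{Ex_Needed}
The assumption on $K_X$ cannot be dropped from \ref{Thm_Transfer} or \ref{Cor_Main}. Let $V$ be a smooth plane cubic and $X$ the cone over the Segre embedding of $\PP^1\times V$. It has complexity one under $\SL_2\times\GG_m$. The algebra $\Oo(X)^U$ is the homogeneous coordinate ring of $V$, a hypersurface. But $X$ is not Cohen-Macaulay, since $H^1(\PP^1\times V,\Oo)\neq0$.
\end{ex}

\begin{ex}\label{Ex_SL3}
The converse of \ref{Thm_Transfer} fails in complexity one. Let $f(x_1,x_2,x_3)$ be the equation of a smooth plane quartic, and let $V\subset\PP^5$ be the hypersurface $f=0$ in the coordinates $x_1,\dots,x_6$. Let $\SL_3$ act on $x_4,x_5,x_6$. The cone $X$ over the Segre embedding of $V\times\PP^1$ has complexity one under the product of $\SL_3$ with a torus. Its canonical class is trivial because $\omega_{V\times\PP^1}=\Oo(-2,-2)$, so $X$ is Gorenstein. On the other hand, $\spec\Oo(X)^U$ is the cone over $V'\times\PP^1$, where $V'\subset\PP^3$ is the surface $f=0$. It is not Cohen-Macaulay, since $H^2(V'\times\PP^1,\Oo)\neq0$. So non-zero negligible modules do occur in \ref{Prop_ProjectiveBase}.
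\end{ex}

\begin{ex}\label{Ex_Two}
In complexity two, no Serre condition restores \ref{Cor_Main}. For $p\geq1$, let $V\subset\PP^{3p-1}$ be the normal hypersurface
\[
(x_{11}\cdots x_{1p})^3+(x_{21}\cdots x_{2p})^3+(x_{31}\cdots x_{3p})^3=0 .
\]
It has trivial canonical sheaf, and complexity one under a torus. The cone $X$ over the Segre embedding of $V\times V$ has dimension $6p-3$, complexity two, and trivial canonical class. It is Cohen-Macaulay away from the vertex. By the K\"unneth formula, the only non-zero group $H^i(V\times V,\Oo(j,j))$ with $0<i<6p-4$ occurs for $i=3p-2$ and $j=0$. So $X$ has depth $3p-1$ at the vertex. It satisfies $S_{3p-1}$ and is not Cohen-Macaulay.
\end{ex}

\end{document}
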